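\documentclass{elsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cat}{{}^{\frown}}

\begin{document}

\begin{frontmatter}

\title{Namioka spaces and the Lindel\"of property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $2^{\mu}=\mu^+$ for at least one cardinal $\mu$ of
uncountable cofinality. We construct a Lindel\"of Baire $P$-space
which is not a Namioka space, and a scattered compact space $K$
which is not co-Namioka although $C_p(K)^{\omega}$ is Lindel\"of.
The Banach space $C(K)$ is weakly Lindel\"of, is not
$\sigma$-fragmentable, and has no equivalent strictly convex,
Kadec or G\^ateaux smooth norm. The assumption follows from each
of the Singular Cardinal Hypothesis, the Proper Forcing Axiom and
the existence of a strongly compact cardinal. It can fail only if
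there is an inner model with a measurable cardinal.
\end{abstract}

\begin{keyword}
Namioka space, separately continuous function, Lindel\"of space,
weakly Lindel\"of Banach space, topological game, Baire tree

AMS Subject Classification: Primary 54C05, 54D20, 54E52, 46B26;
Secondary 46B03, 03E05.
\end{keyword}
\end{frontmatter}

\section{Introduction}

All spaces in this paper are completely regular and Hausdorff. A
function $f:X\times Y\to\mathbb R$ has {\it the Namioka property}
if its set of points of joint continuity contains $G\times Y$ for
some dense $G_{\delta}$-subset $G$ of $X$. A Baire space $X$ is
{\it a Namioka space} if all separately continuous functions on
$X\times Y$ have this property whenever $Y$ is compact. A compact
space $Y$ is {\it co-Namioka} if the same is true whenever $X$ is
Baire. The names refer to the theorem of I.~Namioka \cite{N}, by
which strongly countably complete spaces are Namioka spaces.
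M.~Talagrand \cite{T} showed that some Baire spaces are not.

Since the work of J.~P.~R.~Christensen \cite{C} and
J.~Saint-Raymond \cite{S}, the boundary between the two classes
has been studied by means of games. Fix a system ${\mathcal P}$ of
subsets of $X$. In {\it the $G_{\mathcal P}$-game} the players
$\beta$ and $\alpha$, with $\beta$ moving first, alternately choose
the terms of a decreasing sequence of nonempty open sets, and
$\alpha$ adds a set $P_n\in{\mathcal P}$ to his $n$-th move. He
wins if some point of $\overline{\bigcup_nP_n}$ lies in all the
open sets. The space is {\it $\alpha$-favorable} if $\alpha$ has a
winning strategy, and {\it $\beta$-unfavorable} if $\beta$ has
none. For ${\mathcal P}=\{X\}$ we get the Choquet game, in which
the $\beta$-unfavorable spaces are exactly the Baire spaces
\cite{S}.

\begin{theorem}\label{known}
{\it A space $X$ which is $\beta$-unfavorable in the
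$G_{\mathcal P}$-game is a Namioka space in each of the following
cases:

$(i)$ ${\mathcal P}$ consists of the finite sets ({\bf
J.~Saint-Raymond} \cite{S}), the compact sets ({\bf M.~Talagrand}
\cite{T}), the ${\mathcal K}$-analytic sets ({\bf G.~Debs}
\cite{D}), or the ${\mathcal K}$-countably determined sets ({\bf
V.~Rybakov} \cite{R});

$(ii)$ ${\mathcal P}$ is closed under finite unions, and
$\{y|_E:y\in Y\}$ is a Valdivia compact whenever $E\in{\mathcal P}$
and $Y\subseteq C_p(X)$ is compact ({\bf V.~Mykhaylyuk}
\cite{My}).}
\end{theorem}

The sets in $(i)$ form wider and wider classes of Lindel\"of
spaces. In \cite{My} these cases are reduced to $(ii)$ by showing
that the restrictions are Corson compacts, and $C_p(K)$ is
Lindel\"of for every Corson compact $K$ (see \cite{A}). This
suggests that the Lindel\"of property alone may be responsible for
joint continuity. The results of B.~Cascales, I.~Namioka and
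G.~Vera \cite{CNV} on fragmentability point the same way, and so
does the following theorem.

\begin{theorem}{\bf (P.~Kenderov, W.~Moors \cite{KM}).}\label{KM}
{\it A Lindel\"of space which is $\alpha$-favorable in the Choquet
game is a Namioka space.}
\end{theorem}

There is a parallel situation for Banach spaces. A Banach space is
{\it $\sigma$-fragmentable} \cite{JNR} if, for every
$\varepsilon>0$, it is a countable union of sets $C_n$ such that
each nonempty subset of $C_n$ has a nonempty relatively weakly
open part of diameter less than $\varepsilon$. A norm is {\it
Kadec} if the weak and norm topologies agree on its unit sphere.
Locally uniformly rotund norms are strictly convex and Kadec, and
a space with a Kadec norm is $\sigma$-fragmentable. Weakly
compactly generated spaces and, more generally, weakly countably
determined spaces are weakly Lindel\"of and have equivalent
locally uniformly rotund norms (see \cite{DGZ}). Three questions
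arise.

$(Q_1)$ Is every Lindel\"of Baire space a Namioka space?

$(Q_2)$ Is a compact space $K$ co-Namioka whenever $C_p(K)$ is
Lindel\"of?

$(Q_3)$ Is every weakly Lindel\"of Banach space
$\sigma$-fragmentable? Does it have an equivalent locally
uniformly rotund, or at least strictly convex, norm?

We answer all three negatively under a weak assumption on cardinal
arithmetic. Recall that {\it a $P$-space} is a space whose
$G_{\delta}$-sets are open.

\begin{theorem}\label{main}
{\it Suppose that $2^{\mu}=\mu^+$ for some cardinal $\mu$ of
uncountable cofinality. Then there are a Baire $P$-space $X$ and a
scattered compact space $K$ with the following properties:

$(i)$ $X^{\omega}$, $C_p(K)^{\omega}$ and
$(C(K),{\rm weak})^{\omega}$ are Lindel\"of;

$(ii)$ there are a separately continuous function
$f:X\times K\to\{0,1\}$ and a point $y_0\in K$ such that $f$ is
discontinuous at every point of $X\times\{y_0\}$, so $X$ is not a
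Namioka space and $K$ is not co-Namioka;

$(iii)$ $C(K)$ is not $\sigma$-fragmentable, and it has a norm
closed subset which is not weakly Borel;

$(iv)$ no equivalent norm on $C(K)$ is strictly convex, Kadec or
G\^ateaux smooth.}
\end{theorem}

We do not know whether the assumption can be removed. It holds,
however, in each of the following cases (see \cite{J}).

$a)$ $2^{\aleph_1}=\aleph_2$. This follows from GCH, from Martin's
Axiom with $2^{\aleph_0}=\aleph_2$, and from the Proper Forcing
Axiom.

$b)$ The Singular Cardinal Hypothesis holds at one strong limit
singular cardinal of uncountable cofinality. By Solovay's theorem
this is so if there is a strongly compact cardinal. By the
Dodd--Jensen covering theorem it is also so if there is no inner
model with a measurable cardinal.

Thus a positive answer to any of the three questions would need
large cardinals for its consistency, and would contradict the
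existence of a strongly compact cardinal.

The closest earlier work is that of R.~Haydon \cite{H1,H2}. He
proved that the one-point compactification of an infinitely
branching Baire tree is not co-Namioka, and that its function
space has no good norms. Suslin trees are Lindel\"of in the fine
wedge topology (see \cite{Ma}), so by \cite[Corollary 2.4]{H2} a
Suslin tree already gives a negative answer to $(Q_1)$. That
argument is unavailable under Martin's Axiom with
$2^{\aleph_0}>\aleph_1$, and it does not show that the function
space is Lindel\"of. We know of no earlier counterexample to
$(Q_2)$ or $(Q_3)$, even a consistent one.

The new step is the construction, in Sections 2 and 3, of a Baire
tree which branches uncountably at every node, while all its
countably branching subtrees are countable. The use of a
stationary set of forbidden heights goes back to \cite{FK,To}, and
the relation between Aronszajn subtrees and the Lindel\"of
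property appears in \cite{JW,Ma}. In Section 4 we pass to $C_p(K)$
by the method of R.~Pol \cite{P} (see also \cite[Chapter IV]{A}).
The proofs of $(ii)$ and $(iv)$ adapt Haydon's arguments to our
tree and are given in full.

\section{Thin sets of sequences and the diamond principle}

Let $\lambda$ be an uncountable cardinal with the discrete
topology. We give $\lambda^{\omega}$ the product topology. Its
basic open sets are $[s]=\{a\in\lambda^{\omega}:s\subseteq a\}$,
where $s\in\lambda^{<\omega}$. The concatenation of sequences $s$
and $t$ is written $s\cat t$.

Call a set $A\subseteq\lambda^{\omega}$ {\it thin} if
$A\cap N^{\omega}$ is countable for every countable
$N\subseteq\lambda$. Equivalently, all separable subspaces of $A$
are countable. The assumption of Theorem \ref{main} will be used
only through the following statement.

$(H)$ {\it For some uncountable cardinal $\lambda$ there is a thin
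non-meager set $A\subseteq\lambda^{\omega}$ with
$|A|\leq\lambda$.}

For a regular uncountable $\lambda$ put
$E^{\lambda}_{\omega}=\{\gamma<\lambda:{\rm cf}\,\gamma=\omega\}$.
For a stationary $E\subseteq\lambda$, the principle
$\diamondsuit(E)$ asserts that there are sets
$D_{\gamma}\subseteq\gamma$, $\gamma\in E$, such that
$\{\gamma\in E:D\cap\gamma=D_{\gamma}\}$ is stationary for every
$D\subseteq\lambda$.

\begin{proposition}\label{diamond}
{\it If $\diamondsuit(E^{\lambda}_{\omega})$ holds for a regular
uncountable cardinal $\lambda$, then $(H)$ holds with this
$\lambda$.}
\end{proposition}

{\bf Proof.} Fix a diamond sequence $(D_{\gamma})$ and a bijection
$p:\omega\times\lambda^{<\omega}\to\lambda$. For
$\gamma\in E^{\lambda}_{\omega}$, call $a\in\gamma^{\omega}$ {\it
$\gamma$-good} if $\sup_na(n)=\gamma$ and for every $k$ there is
$n$ with $p(k,a|_n)\in D_{\gamma}$. Choose a $\gamma$-good sequence
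$a_{\gamma}$ whenever one exists, and let $A$ be the set of chosen
sequences. Then $|A|\leq\lambda$.

If $N$ is countable and $a_{\gamma}\in N^{\omega}$, then
$\gamma=\sup(N\cap\gamma)$. Since $N$ has only countably many
initial segments, $A$ is thin.

Let $O_k$, $k\in\omega$, be dense open subsets of
$\lambda^{\omega}$. Put $D=\{p(k,s):[s]\subseteq O_k\}$. For all
$k$ and $s$ choose a finite sequence $r(k,s)\supseteq s$ with
$[r(k,s)]\subseteq O_k$. There is a closed unbounded set of
ordinals $\gamma<\lambda$ such that $p(k,s)<\gamma$ and
$r(k,s)\in\gamma^{<\omega}$ for all $k\in\omega$ and
$s\in\gamma^{<\omega}$. Take such a
$\gamma\in E^{\lambda}_{\omega}$ with $D\cap\gamma=D_{\gamma}$, and
a sequence $(\gamma_k)$ cofinal in $\gamma$. Put $s_0=\emptyset$
and $s_{k+1}=r(k,s_k\cat\gamma_k)$. The sequence $\bigcup_ks_k$ is
$\gamma$-good, so $a_{\gamma}$ is defined. Since
$D_{\gamma}\subseteq D$, we have $a_{\gamma}\in\bigcap_kO_k$. Hence
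$A$ is non-meager.\hfill$\Box$

S.~Shelah \cite{Sh} proved the following: if $\mu$ is uncountable
and $2^{\mu}=\mu^+$, then $\diamondsuit(E)$ holds for every
stationary set $E\subseteq\mu^+$ consisting of ordinals of
cofinality different from ${\rm cf}\,\mu$. Taking
$E=E^{\mu^+}_{\omega}$, we obtain the next statement.

\begin{corollary}\label{gch}
{\it If $2^{\mu}=\mu^+$ and ${\rm cf}\,\mu>\omega$, then $(H)$
holds with $\lambda=\mu^+$.}
\end{corollary}

To each $a\in\lambda^{\omega}$ we attach the countable ordinal
$$
\delta(a)=\min_{n\in\omega}\ \sup\{a(m):m\geq n,\
a(m)<\omega_1\},
$$
where $\sup\emptyset=0$. Note that $\delta(s\cat a)=\delta(a)$ for
every finite sequence $s$.

\begin{proposition}\label{normal}
{\it Suppose that $(H)$ holds with a cardinal $\lambda$. Then there
are a thin set $B\subseteq\lambda^{\omega}$ with $|B|\leq\lambda$
and a stationary set $S\subseteq\omega_1$ such that
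$\delta(a)\notin S$ for all $a\in B$, and $B\cap[s]$ is non-meager
for every $s\in\lambda^{<\omega}$.}
\end{proposition}

{\bf Proof.} Let $A$ be given by $(H)$, and split $\omega_1$ into
two disjoint stationary sets. For one of them, which we call $S$,
the set $A'=\{a\in A:\delta(a)\notin S\}$ is non-meager. Put
$$
B=\{s\cat a:s\in\lambda^{<\omega},\ a\in A'\}.
$$
Then $|B|\leq\lambda$, and $\delta$ takes no value in $S$ on $B$.
If $s\cat a\in N^{\omega}$, then $s\in N^{<\omega}$ and
$a\in N^{\omega}$, so $B$ is thin. Finally, $a\mapsto s\cat a$ is a
homeomorphism of $\lambda^{\omega}$ onto the open set $[s]$, so
$B\cap[s]$ is non-meager.\hfill$\Box$

\section{Baire trees and Lindel\"of $P$-spaces}

From now on we assume $(H)$ and fix $\lambda$, $B$ and $S$ as in
Proposition \ref{normal}.

Let $\Sigma$ be the set of all sequences $t:\nu\to\lambda$ with
$\nu<\omega_1$, ordered by extension. We write $\ell(t)=\nu$ for
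the length of $t$. For $\xi<\omega_1$ let $c_{\xi}$ be the constant
sequence of length $\xi$ with value $\xi$.

Let $e$ map a subset of $\lambda$ into $\Sigma$, and let
$a\in\lambda^{\omega}$ take its values in the domain of $e$. Put
$t_0(a)=\emptyset$,
$$
t_{n+1}(a)=\begin{cases}
e(a(n))\cat a(n) & \mbox{if } t_n(a)\subseteq e(a(n)),\\
t_n(a)\cat a(n) & \mbox{otherwise},
\end{cases}
$$
and $b(a)=\bigcup_nt_n(a)$. The sequences $t_n(a)$ increase
strictly, and $t_n(a)$ depends only on $a|_n$ and the values of $e$
at the terms of $a|_n$. Every term of $a$ occurs as a term of
$b(a)$. This is how the thinness of $B$ will be passed on to the
tree.

\begin{proposition}\label{tree}
{\it There are a set $T\subseteq\Sigma$ and a surjection
$e:\lambda\to T$ such that, with
$B^*=\{a\in B:\ell(b(a))=\delta(a)\}$, the following conditions
hold:

$(t_1)$ if $t\in T$, then $T$ contains all initial segments of $t$,
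all sequences $t\cat\xi$ with $\xi<\lambda$, and all sequences
$t\cat c_{\xi}$ with $\xi<\omega_1$;

$(t_2)$ $b(a)\in T$ for every $a\in B^*$;

$(t_3)$ if $t\in T$ has nonzero limit length, then either $t=b(a)$
with $a\in B^*$, or $t=s\cat(c_{\xi}|_{\eta})$ with $s\in\Sigma$ and
$0<\eta\leq\xi<\omega_1$.}
\end{proposition}

{\bf Proof.} Split $\lambda$ into disjoint sets $\Lambda_i$,
$i<\omega_1$, each of cardinality $\lambda$. We define sets $T_i$
and surjections $e|_{\Lambda_i}:\Lambda_i\to T_i$ by recursion.
Suppose this has been done for all $j<i$. Let $B_i$ consist of
those $a\in B$ which take their values in $\bigcup_{j<i}\Lambda_j$
and satisfy $\ell(b(a))=\delta(a)$. Let $T_i$ be the smallest set
with property $(t_1)$ which contains
$$
\{\emptyset\}\cup\bigcup_{j<i}T_j\cup\{b(a):a\in B_i\}.
$$
Since $|B|\leq\lambda$, we have $|T_i|=\lambda$, and we extend $e$
by a surjection of $\Lambda_i$ onto $T_i$.

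Put $T=\bigcup_{i<\omega_1}T_i$. Then $(t_1)$ holds. Each
$a\in\lambda^{\omega}$ has countable range, so
$B^*=\bigcup_iB_i$, which gives $(t_2)$.

Call $t\in\Sigma$ {\it admissible} if each of its initial segments
of nonzero limit length, possibly $t$ itself, has one of the two
forms in $(t_3)$. The set of admissible sequences contains
$\emptyset$ and has property $(t_1)$. Suppose that all members of
$\bigcup_{j<i}T_j$ are admissible, and let $a\in B_i$. By induction
on $n$, all $t_n(a)$ are admissible. Every proper initial segment
of $b(a)$ is an initial segment of some $t_n(a)$, so $b(a)$ is
admissible too. Hence all members of $T_i$ are admissible, and
$(t_3)$ follows by induction on $i$.\hfill$\Box$

Fix $T$ and $e$ as in Proposition \ref{tree}.

\begin{proposition}\label{small}
{\it Let $U\subseteq T$ be closed under initial segments, and
suppose that $\{\xi:t\cat\xi\in U\}$ is countable for every
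$t\in U$. Then $U$ is countable.}
\end{proposition}

{\bf Proof.} We first show by induction that all levels
$U_{\nu}=\{t\in U:\ell(t)=\nu\}$, $\nu<\omega_1$, are countable.
Only the case of a nonzero limit ordinal $\nu$ needs an argument.
The set $D=\bigcup_{\eta<\nu}U_{\eta}$ is countable, and so is the
set $N$ of all terms of members of $D$. Let $t\in U_{\nu}$. All
terms of $t$ belong to $N$, and we apply $(t_3)$. If $t=b(a)$ with
$a\in B^*$, then $a$ belongs to the countable set
$B\cap N^{\omega}$. If $t=s\cat(c_{\xi}|_{\eta})$ with
$0<\eta\leq\xi<\omega_1$, then $s\in D$ and $\xi\in N$, which again
leaves only countably many possibilities. Thus $U_{\nu}$ is
countable.

It follows that, for every $\nu<\omega_1$, the ordinal
$$
\rho(\nu)=\sup\{\nu+t(\nu)+1:t\in U_{\nu+1},\ t(\nu)<\omega_1\}
$$
is countable. Since $S$ is stationary, there is a nonzero limit
ordinal $\gamma\in S$ with $\rho(\nu)<\gamma$ for all $\nu<\gamma$.

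Suppose that $t\in U_{\gamma}$. For $a\in B^*$ we have
$\ell(b(a))=\delta(a)\notin S$, so $t\neq b(a)$. Hence
$t=s\cat(c_{\xi}|_{\eta})$ with $0<\eta\leq\xi<\omega_1$. Put
$\nu=\ell(s)<\gamma$. Then $t|_{\nu+1}\in U_{\nu+1}$ and
$t(\nu)=\xi$, so
$$
\gamma=\nu+\eta\leq\nu+\xi<\rho(\nu)<\gamma.
$$
This contradiction shows that $U_{\gamma}=\emptyset$. Therefore
$U=\bigcup_{\nu<\gamma}U_{\nu}$ is countable.\hfill$\Box$

For $t\in T$ and a countable set $N\subseteq\lambda$ put
$$
V_t=\{u\in T:t\subseteq u\},\qquad
W(t,N)=V_t\setminus\bigcup_{\xi\in N}V_{t\cat\xi}.
$$
We call the sets $V_t=W(t,\emptyset)$ {\it cones}. Let $X$ be the
set $T$ with the following topology: $G$ is open if for every
$t\in G$ there is a countable $N$ with $W(t,N)\subseteq G$. As
$\bigcap_kW(t,N_k)=W(t,\bigcup_kN_k)$, this is a topology in which
countable intersections of open sets are open.

If $u\in W(t,N)$ and $u\neq t$, then $V_u\subseteq W(t,N)$. So the
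sets $W(t,N)$ are open. Cones are also closed. Indeed, if $u$ is
incomparable with $t$, then $V_u$ misses $V_t$, and if
$u\subsetneq t$, then $W(u,\{t(\ell(u))\})$ misses $V_t$.
Consequently the sets $W(t,N)$ form a base of clopen sets. Since
cones separate points, $X$ is a completely regular Hausdorff
$P$-space. Since $\lambda$ is uncountable, every nonempty open set
contains a cone. In particular, $X$ has no isolated points.

\begin{theorem}\label{X}
{\it The $P$-space $X$ is Lindel\"of and Baire. Moreover, if the
sets $G_k$, $k\in\omega$, are dense and open in $X$ and $t\in T$,
then there is $u\in V_t$ with $V_u\subseteq\bigcap_kG_k$. Thus every
meager subset of $X$ is nowhere dense.}
\end{theorem}

{\bf Proof.} Given an open cover of $X$, choose for each $t\in T$ a
countable set $N_t$ such that $W(t,N_t)$ lies in a member of the
cover. By Proposition \ref{small}, the set
$$
U=\{t\in T:t(\nu)\in N_{t|_{\nu}}\mbox{ for all }\nu<\ell(t)\}
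$$
is countable. If $u\in T\setminus U$, take the least $\nu$ with
$u(\nu)\notin N_{u|_{\nu}}$ and put $t=u|_{\nu}$. Then $t\in U$ and
$u\in W(t,N_t)$. Hence the sets $W(t,N_t)$, $t\in U$, cover $X$,
and $X$ is Lindel\"of.

Now let $G_k$ and $t$ be as in the statement. For $k,n\in\omega$
consider the following open subsets of $\lambda^{\omega}$:
\begin{align*}
O_k&=\{a:V_{t_m(a)}\subseteq G_k\mbox{ for some }m\},\\
O'_n&=\{a:a(n)\geq\omega_1,\mbox{ or }\ell(t_m(a))\geq a(n)
\mbox{ for some }m\},\\
O''_n&=\{a:\ell(t_n(a))<a(m)<\omega_1\mbox{ for some }m\geq n\}.
\end{align*}
We check that they are dense. Suppose that $a|_m$ is prescribed,
where $m>n$. This determines $t_m(a)\in T$. For any $v\in T$
extending $t_m(a)$, a choice of $a(m)\in e^{-1}(v)$ makes
$t_{m+1}(a)$ extend $v$. To get into $O_k$, take $v$ with
$V_v\subseteq G_k$. To get into $O'_n$ when $a(n)<\omega_1$, take
$v=t_m(a)\cat c_{a(n)}$. To get into $O''_n$, put
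$a(m)=\ell(t_n(a))+1$.

By Proposition \ref{normal}, there is $a\in B$ with $e(a(0))=t$
which lies in all these sets. Membership in all $O'_n$ gives
$\delta(a)\leq\ell(b(a))$, and membership in all $O''_n$ gives
$\delta(a)\geq\ell(b(a))$. So $a\in B^*$, and $u=b(a)$ belongs to
$T$ by $(t_2)$. It extends $t$, and $V_u\subseteq G_k$ for every
$k$ because $a\in O_k$.\hfill$\Box$

\section{Lindel\"of function spaces and the Namioka property}

We use the theorem of N.~Noble \cite{No} that a product of
countably many Lindel\"of $P$-spaces is Lindel\"of. In particular,
$X^{\omega}$ is Lindel\"of.

\begin{proposition}\label{Cp}
{\it For every nonempty compact set $Y\subseteq C_p(X)$ the space
$C_p(Y)^{\omega}$ is Lindel\"of.}
\end{proposition}

{\bf Proof.} For $x\in X$ and $y\in Y$ put $\hat x(y)=y(x)$. The
mapping $x\mapsto\hat x$ from $X$ to $C_p(Y)$ is continuous, and
its range separates the points of $Y$. Enumerate the polynomials
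with rational coefficients as $q_n$, $n\in\omega$, where $q_n$ has
$k_n\geq1$ variables. The topological sum $L=\bigoplus_nX^{k_n}$ is
a Lindel\"of $P$-space. Define a continuous mapping
$\pi:L\to C_p(Y)$ by
$$
\pi(x_1,\dots,x_{k_n})=q_n(\hat x_1,\dots,\hat x_{k_n})
$$
on the $n$-th summand. By the Stone--Weierstrass theorem, $\pi(L)$
is uniformly dense in $C(Y)$.

Let $F$ be the set of all
$((l_n),h)\in L^{\omega}\times[-1,1]^Y$ such that
$$
|\pi(l_0)(y)+h(y)-\pi(l_n)(y)|\leq2^{-n}\quad\mbox{for all }
n\in\omega,\ y\in Y.
$$
This set is closed. For each of its points, $\pi(l_0)+h$ is a
uniform limit of continuous functions. Conversely, every
$g\in C(Y)$ arises in this way: choose $l_n$ with
$\|g-\pi(l_n)\|_{\infty}\leq2^{-n}$ and put $h=g-\pi(l_0)$. Thus
$C_p(Y)^{\omega}$ is a continuous image of $F^{\omega}$. The latter
is homeomorphic to a closed subspace of the product of $L^{\omega}$
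and a compact space, so it is Lindel\"of by Noble's
theorem.\hfill$\Box$

For $s\in T$ let $\chi_s\in C_p(X)$ be the characteristic function
of $V_s$, and put
$$
K=\{\chi_s:s\in T\}\cup\{0\}\subseteq C_p(X).
$$

\begin{proposition}\label{K}
{\it The space $K$ is compact and scattered.}
\end{proposition}

{\bf Proof.} For $t\in T$ the set
$K_t=\{y\in K:y(t)=1\}=\{\chi_s:s\subseteq t\}$ is clopen in $K$.
For every $u\in T$ the set $\{\nu\leq\ell(t):t|_{\nu}\subseteq u\}$
is an initial interval with a greatest element, so it is clopen in
the ordinal space $[0,\ell(t)]$. Hence the bijection
$\nu\mapsto\chi_{t|_{\nu}}$ of $[0,\ell(t)]$ onto $K_t$ is
continuous, and therefore a homeomorphism. So $K_t$ is compact and
scattered.

Let $z\neq0$ belong to the closure of $K$ in $\{0,1\}^T$. Choose
$t$ with $z(t)=1$. Then $z\in\overline{K_t}=K_t$. Thus $K$ is closed
in $\{0,1\}^T$. Every nonempty subset of $K$ other than $\{0\}$
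meets one of the open scattered sets $K_t$, and so has an isolated
point.\hfill$\Box$

Since $K$ is scattered, $C(K)^*=\ell_1(K)$ by a theorem of W.~Rudin
\cite{Ru}. Hence the weak and pointwise topologies agree on bounded
subsets of $C(K)$.

\begin{theorem}\label{namioka}
{\it The spaces $C_p(K)^{\omega}$ and $(C(K),{\rm weak})^{\omega}$
are Lindel\"of. The function $f:X\times K\to\{0,1\}$,
$f(t,y)=y(t)$, is separately continuous and is discontinuous at
every point of $X\times\{0\}$.}
\end{theorem}

{\bf Proof.} The space $C_p(K)^{\omega}$ is Lindel\"of by
Propositions \ref{Cp} and \ref{K}. Let $Z$ be the closed unit ball
of $C(K)$ with the pointwise topology. Both $Z$ and the set
$\mathbb N$, regarded as a set of constant functions, are closed in
$C_p(K)$. So $(\mathbb N\times Z)^{\omega}$ is Lindel\"of. The
mapping $(n,g)\mapsto ng$ is continuous from $\mathbb N\times Z$
onto $(C(K),{\rm weak})$, and therefore
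$(C(K),{\rm weak})^{\omega}$ is Lindel\"of.

The function $f$ is separately continuous because
$K\subseteq C_p(X)$. Fix $t\in X$. The cones $V_{t\cat\xi}$,
$\xi<\lambda$, are disjoint, so each neighborhood of $0$ in $K$
contains $\chi_{t\cat\xi}$ for all but finitely many $\xi$. Each
neighborhood of $t$ contains $t\cat\xi$ for all but countably many
$\xi$. Since $f(t\cat\xi,\chi_{t\cat\xi})=1$ and $f(t,0)=0$, the
function $f$ is discontinuous at $(t,0)$.\hfill$\Box$

\begin{corollary}
{\it Under $(H)$, each of the following changes gives a false
statement:

$(i)$ taking ${\mathcal P}$ to be the system of Lindel\"of subsets
in Theorem \ref{known}$(i)$;

$(ii)$ replacing Valdivia compacts in Theorem \ref{known}$(ii)$ by
compacts $Y$ for which $C_p(Y)^{\omega}$ is Lindel\"of;

$(iii)$ replacing ``$\alpha$-favorable'' by
``$\beta$-unfavorable'' in Theorem \ref{KM}.}
\end{corollary}

{\bf Proof.} If $X\in{\mathcal P}$, then $\alpha$ may always play
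$P_n=X$. So a winning strategy for $\beta$ in the
$G_{\mathcal P}$-game would give him one in the Choquet game, which
is impossible because $X$ is Baire. Since $X$ is Lindel\"of and is
not a Namioka space, we get $(i)$ and $(iii)$. For $(ii)$ take
${\mathcal P}=\{X\}$ and use Proposition \ref{Cp}.\hfill$\Box$

\section{Weakly Lindel\"of spaces and equivalent norms}

For $t\in T$ let $\varphi_t\in C(K)$ be the characteristic function
of $K_t$, that is, $\varphi_t(y)=y(t)$. The mapping
$\varphi:t\mapsto\varphi_t$ is bounded and pointwise continuous, so
it is continuous from $X$ to $(C(K),{\rm weak})$. Also
$\|\varphi_t-\varphi_u\|_{\infty}=1$ whenever $t\neq u$.

\begin{proposition}\label{frag}
{\it The space $C(K)$ is not $\sigma$-fragmentable, and it has a
norm closed subset which is not weakly Borel.}
\end{proposition}

{\bf Proof.} Let $C(K)=\bigcup_nC_n$. Since $X$ is Baire, there are
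$n$ and $t$ such that $M=V_t\cap\varphi^{-1}(C_n)$ is dense in
$V_t$. Then $M$ has no isolated points. So every nonempty
relatively weakly open subset of $\varphi(M)\subseteq C_n$ has at
least two points, and hence has diameter $1$. Thus $C(K)$ is not
$\sigma$-fragmentable.

Let $J$ be the set of all $t\in T$ of successor length. By $(t_1)$,
both $J$ and $X\setminus J$ are dense in $X$. The set $\varphi(J)$
is norm closed. If it were weakly Borel, then $J$ would be Borel in
$X$, and would differ from an open set by a meager set. This meager
set is nowhere dense by Theorem \ref{X}. Then $J$ or $X\setminus J$
would have nonempty interior, a contradiction.\hfill$\Box$

Fix an equivalent norm $\|\cdot\|$ on $C(K)$. After multiplying it
by a constant, we may assume that
$\|\cdot\|\geq\|\cdot\|_{\infty}$. For $t\in T$ put
$K^t=\{\chi_s:s\in T,\ t\subsetneq s\}$, and let $H_t$ be the space
of all $g\in C(K)$ which vanish outside $K^t$. Note that
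$\varphi_t$ vanishes on $K^t$. If $u\in V_t$, then
$H_u\subseteq H_t$ and $\varphi_u-\varphi_t\in H_t$, so for all
$h\in C(K)$ and $r\in\mathbb R$ we have
\begin{equation}\label{nest}
h+r\varphi_u+H_u\subseteq h+r\varphi_t+H_t.
\end{equation}
Call a triple $(h,r,t)\in C(K)\times\mathbb R\times T$ {\it stable}
if
$$
\|h+r\varphi_u\|=\|h+r\varphi_t\|\leq\|h+r\varphi_t+g\|
\quad\mbox{for all }u\in V_t,\ g\in H_t.
$$
By (\ref{nest}), if $(h,r,t)$ is stable and $u\in V_t$, then
$(h,r,u)$ is stable.

\begin{proposition}\label{stable}
{\it For all $h\in C(K)$ and $r\in\mathbb R$, the set of those $t$
for which $(h,r,t)$ is stable is dense and open in $X$.}
\end{proposition}

{\bf Proof.} This set is a union of cones, so it is open. Put
$$
m(t)=\inf\{\|h+r\varphi_t+g\|:g\in H_t\}.
$$
By (\ref{nest}), $m(t)\leq m(u)$ whenever $t\subseteq u$. For each
rational $q$ the set
$$
G_q=\{t\in T:m(t)>q,\mbox{ or }m\leq q\mbox{ on }V_t\}
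$$
is a union of cones and meets every cone. By Theorem \ref{X},
$\bigcap_qG_q$ is dense. We show that $(h,r,t)$ is stable for every
$t$ in this intersection.

The function $m$ is constant on $V_t$, since $m(t)<q<m(u)$ with
$u\in V_t$ would give $t\notin G_q$. Let $u\in V_t$. For
$n\in\omega$ choose $g_n\in H_{u\cat n}$ with
$$
\|h+r\varphi_{u\cat n}+g_n\|<m(t)+2^{-n}.
$$
The functions $r(\varphi_{u\cat n}-\varphi_u)+g_n$ are uniformly
bounded, and at each point of $K$ at most one of them is nonzero.
So they tend weakly to $0$. By the weak lower semicontinuity of the
norm,
$$
\|h+r\varphi_u\|\leq m(t)=m(u)\leq\|h+r\varphi_u\|.
$$
Hence $\|h+r\varphi_u\|=m(t)$ for all $u\in V_t$, which means that
$(h,r,t)$ is stable.\hfill$\Box$

\begin{theorem}\label{norms}
{\it The norm $\|\cdot\|$ is not strictly convex, not Kadec and not
G\^ateaux smooth.}
\end{theorem}

{\bf Proof.} Choose $s_0\in T$ such that $(0,1,s_0)$ is stable. The
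functions $\varphi_{s_0}$ and $\varphi_{s_0\cat n}$, $n\in\omega$,
all have the same norm. The midpoint of $\varphi_{s_0}$ and
$\varphi_{s_0\cat0}$ lies in $\varphi_{s_0}+H_{s_0}$, so its norm is
not smaller. Thus $\|\cdot\|$ is not strictly convex. The sequence
$(\varphi_{s_0\cat n})$ tends to $\varphi_{s_0}$ weakly but not in
norm, so $\|\cdot\|$ is not Kadec.

We turn to smoothness. Let ${\mathcal S}$ be the set of stable
triples $p=(h,r,t)$ such that $r\geq1$ and $h$ vanishes on $K^t$.
For $p\in{\mathcal S}$ put
$$
\Phi(p)=\|h+r\varphi_t\|-\frac r2.
$$
The function $h+r\varphi_{t\cat0}$ takes the value $r$ at
$\chi_{t\cat0}$, so stability gives $\|h+r\varphi_t\|\geq r$ and
$\Phi(p)\geq r/2$. For $p=(h,r,t)$ and $p'=(h',r',t')$ in
${\mathcal S}$, write $p\preceq p'$ if $t\subseteq t'$, $r\leq r'$
and
$$
\|(h'+r'\varphi_u)-(h+r\varphi_u)\|_{\infty}\leq r'-r
\quad\mbox{for all }u\in V_{t'}.
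$$
This relation is reflexive and transitive. Put
$\Psi(p)=\inf\{\Phi(p'):p\preceq p'\}$. Then $\Psi\leq\Phi$, and
$p\preceq p'$ implies $\Psi(p)\leq\Psi(p')$.

We claim that $\Psi(p)=\Phi(p)$ for some $p\in{\mathcal S}$.
Consider the following strategy for $\beta$ in the Choquet game on
$X$. He starts with $p_0=(0,1,s_0)$ and plays $V_{s_0}$. Suppose he
has chosen $p_n=(h_n,r_n,s_n)\in{\mathcal S}$ and played $V_{s_n}$.
He finds a cone $V_{u_n}$ inside the reply of $\alpha$ and puts
$q_n=(h_n,r_n,u_n)$. Then $q_n\in{\mathcal S}$, $p_n\preceq q_n$
and $\Phi(q_n)=\Phi(p_n)$. He chooses $p_{n+1}\succeq q_n$ with
\begin{equation}\label{almost}
\Phi(p_{n+1})<\Psi(q_n)+2^{-n}
\end{equation}
and plays $V_{s_{n+1}}$.

Since $X$ is Baire, this strategy is not winning. So for some play
which follows it there is a point $t\in\bigcap_nV_{s_n}$. By
(\ref{almost}), $\Phi(p_{n+1})<\Phi(p_n)+2^{-n}$. Hence the
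nondecreasing sequence $r_n\leq2\Phi(p_n)$ has a finite limit $r$.
For $m\geq n$ we have $\|h_m-h_n\|_{\infty}\leq2(r_m-r_n)$, so
$(h_n)$ converges uniformly to some $h\in C(K)$. All the triples
$(h_n,r_n,t)$ belong to ${\mathcal S}$, and
$\Phi(h_n,r_n,t)=\Phi(p_n)$. Passing to the limit, we see that
$p=(h,r,t)$ belongs to ${\mathcal S}$, that $p_n\preceq p$ for all
$n$, and that $\Phi(p)=\lim_n\Phi(p_n)$. As
$q_n\preceq p_{n+1}\preceq p$, inequality (\ref{almost}) gives
$\Phi(p_{n+1})<\Psi(p)+2^{-n}$. Therefore $\Phi(p)=\Psi(p)$, as
claimed.

By Proposition \ref{stable} and Theorem \ref{X}, there is
$u\in V_t$ such that the triple
$p_{\varepsilon}=(h-\varepsilon\varphi_t,r+\varepsilon,u)$ is
stable for every rational $\varepsilon>0$. These triples belong to
${\mathcal S}$, and $p\preceq p_{\varepsilon}$. Put
$g=h+r\varphi_u$ and $d=\varphi_u-\varphi_t$. Then
$\|g\|=\|h+r\varphi_t\|\geq1$, and the inequality
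$\Phi(p_{\varepsilon})\geq\Psi(p)=\Phi(p)$ reads
$$
\|g+\varepsilon d\|\geq\|g\|+\frac{\varepsilon}{2}.
$$
On the other hand, $g-\varepsilon d\in h+r\varphi_t+H_t$, so
$\|g-\varepsilon d\|\geq\|g\|$ by the stability of $p$. Hence
$$
\frac{\|g+\varepsilon d\|+\|g-\varepsilon d\|-2\|g\|}{\varepsilon}
\geq\frac12
$$
for all rational $\varepsilon>0$. The norm is therefore not
G\^ateaux differentiable at the nonzero point $g$.\hfill$\Box$

{\bf Proof of Theorem \ref{main}.} By Corollary \ref{gch}, the
assumption implies $(H)$, so $X$ and $K$ are defined. The space $X$
is a Baire $P$-space by Theorem \ref{X}, and $K$ is compact and
scattered by Proposition \ref{K}. Statements $(i)$ and $(ii)$
follow from Theorem \ref{X}, Noble's theorem and Theorem
\ref{namioka}. Statement $(iii)$ is Proposition \ref{frag}, and
statement $(iv)$ is Theorem \ref{norms}.\hfill$\Box$

Both $X$ and $K$ have cardinality $\lambda$. We may take
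$\lambda=\aleph_2$ when $2^{\aleph_1}=\aleph_2$, and
$\lambda=\aleph_1$ under Jensen's $\diamondsuit$. Since only $(H)$
was used in Sections 3--5, a proof of $(H)$ in ZFC would make
Theorem \ref{main} unconditional. We leave open whether such a
proof exists.

\begin{thebibliography}{00}

\bibitem{A} {\sc A.~V.~Arhangel'skii}, {\it Topological function
spaces} (Kluwer, Dordrecht, 1992).

\bibitem{CNV} {\sc B.~Cascales, I.~Namioka and G.~Vera}, `The
Lindel\"of property and fragmentability', {\it Proc. Amer. Math.
Soc.} 128 (2000) 3301--3309.

\bibitem{C} {\sc J.~P.~R.~Christensen}, `Joint continuity of
separately continuous functions', {\it Proc. Amer. Math. Soc.} 82
(1981) 455--461.

\bibitem{D} {\sc G.~Debs}, `Points de continuit\'e d'une fonction
s\'epar\'ement continue', {\it Proc. Amer. Math. Soc.} 97 (1986)
167--176.

\bibitem{DGZ} {\sc R.~Deville, G.~Godefroy and V.~Zizler}, {\it
Smoothness and renormings in Banach spaces} (Longman, Harlow,
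1993).

\bibitem{FK} {\sc W.~G.~Fleissner and K.~Kunen}, `Barely Baire
spaces', {\it Fund. Math.} 101 (1978) 229--240.

\bibitem{H1} {\sc R.~Haydon}, `Baire trees, bad norms and the
Namioka property', {\it Mathematika} 42 (1995) 30--42.

\bibitem{H2} {\sc R.~Haydon}, `Trees in renorming theory', {\it
Proc. London Math. Soc.} 78 (1999) 541--584; arXiv:math/9509217.

\bibitem{JNR} {\sc J.~E.~Jayne, I.~Namioka and C.~A.~Rogers},
`$\sigma$-fragmentable Banach spaces', {\it Mathematika} 39 (1992)
161--188.

\bibitem{J} {\sc T.~Jech}, {\it Set theory}, 3rd ed. (Springer,
Berlin, 2003).

\bibitem{JW} {\sc I.~Juh\'asz and W.~Weiss}, `On a problem of
Sikorski', {\it Fund. Math.} 100 (1978) 223--227.

\bibitem{KM} {\sc P.~S.~Kenderov and W.~B.~Moors}, `Separate
continuity, joint continuity and the Lindel\"of property', {\it
Proc. Amer. Math. Soc.} 134 (2006) 1503--1512.

\bibitem{Ma} {\sc P.~E.~Marun}, `Square compactness and Lindel\"of
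trees', arXiv:2301.08233.

\bibitem{My} {\sc V.~V.~Mykhaylyuk}, `Namioka spaces and
topological games', {\it Bull. Austral. Math. Soc.} 73 (2006)
263--272.

\bibitem{N} {\sc I.~Namioka}, `Separate continuity and joint
continuity', {\it Pacific J. Math.} 51 (1974) 515--531.

\bibitem{No} {\sc N.~Noble}, `Products with closed projections II',
{\it Trans. Amer. Math. Soc.} 160 (1971) 169--183.

\bibitem{P} {\sc R.~Pol}, `A function space $C(X)$ which is weakly
Lindel\"of but not weakly compactly generated', {\it Studia Math.}
64 (1979) 279--285.

\bibitem{Ru} {\sc W.~Rudin}, `Continuous functions on compact
spaces without perfect subsets', {\it Proc. Amer. Math. Soc.} 8
(1957) 39--42.

\bibitem{R} {\sc V.~I.~Rybakov}, `Some class of Namioka spaces',
{\it Mat. Zametki} 73 (2003) 263--268 (in Russian).

\bibitem{S} {\sc J.~Saint-Raymond}, `Jeux topologiques et espaces
de Namioka', {\it Proc. Amer. Math. Soc.} 87 (1983) 499--504.

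\bibitem{Sh} {\sc S.~Shelah}, `Diamonds', {\it Proc. Amer. Math.
Soc.} 138 (2010) 2151--2161.

\bibitem{T} {\sc M.~Talagrand}, `Espaces de Baire et espaces de
Namioka', {\it Math. Ann.} 270 (1985) 159--164.

\bibitem{To} {\sc S.~Todor\v{c}evi\'c}, `Stationary sets, trees and
continuums', {\it Publ. Inst. Math. (Beograd)} 29 (1981) 249--262.

\end{thebibliography}
\end{document}
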